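# A short proof of the Li–Postle theorem on colouring triangle-free hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Postle proved that a triangle-free hypergraph of rank $k$ has list chromatic number $O_k\big(\max_j(\Delta_j/\log\Delta_j)^{1/(j-1)}\big)$. We give a short proof of the full theorem. It tracks one number per vertex, and the only results it quotes are Hoeffding's inequality and the Lovász Local Lemma. As a by-product we obtain the list version of the Frieze–Mubayi theorem on linear hypergraphs.

## 1. Introduction

Fix $k\ge2$. All hypergraphs are finite and have *rank $k$*, meaning that every edge has between $2$ and $k$ vertices. A set of vertices is *independent* if it contains no edge. The list chromatic number $\chi_\ell(H)$ is the least $q$ such that, given any lists of $q$ colours at the vertices, $H$ can be coloured from the lists with no monochromatic edge. We write $\Delta_j$ for the maximum number of edges of size $j$ at a vertex.

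A *triangle* consists of three distinct vertices $x,y,z$, its *corners*, and three edges whose intersections with $\{x,y,z\}$ are exactly $\{x,y\}$, $\{y,z\}$ and $\{z,x\}$. This restates the definition in [2, 10]. Logarithms are natural. To cover small degrees, put $\operatorname{Log}x=\log\max(x,\mathrm e)$.

**Theorem 1 (Li and Postle [10]).** *There is $C=C(k)$ such that every triangle-free hypergraph $H$ of rank $k$ with at least one edge satisfies*
$$\chi_\ell(H)\le C\max_{2\le j\le k}\left(\frac{\Delta_j}{\operatorname{Log}\Delta_j}\right)^{1/(j-1)}.$$

### Previous work

The case $k=2$ is Johansson's theorem [9]. It has short proofs, with leading constant $1+o(1)$, by Molloy [12], Bernshteyn [1], Hurley and Pirot [7] and Martinsson [11]. These are not known to extend to hypergraphs.

Frieze and Mubayi [4, 5] proved the corresponding bound on the ordinary chromatic number of uniform linear hypergraphs and showed that its order is sharp. Cooper and Mubayi [2] proved Theorem 1 for $k=3$. Recently Dhawan, Methuku and Vo [3] and Yu and Zhang [15] obtained much better constants under the stronger assumption of girth at least five. Yu and Zhang [16] also proved a fractional-colouring bound for triangle-free hypergraphs.

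To my knowledge, the only previous proof of Theorem 1 for all $k$ is that of [10]. It is a long semi-random argument. It uses Janson's inequality, a correlation inequality, and repeated applications of the Delcourt–Postle version of Talagrand's inequality with an inductively built family of exceptional events.

### What is new

Our proof is also semi-random, and it borrows its framework from earlier work:

- Random activation and equalising coin flips are standard [13].
- Averaging degrees over colours is due to Jamall [8] and Pettie and Su [14]. Our potential is a variant of the padded average in [14].
- Treating the colours independently, each with its own constraints, follows [2, 4, 10].
- Weighted degrees, and the replacement of many edges by a common subset, come from [10].

No lemma from these papers is assumed. The new part is the analysis, which rests on three points.

1. **Truncate before concentrating.** Each colour's contribution to the potential is bounded by definition. Hoeffding's inequality therefore applies, with no exceptional events.
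2. **Decouple the colours.** Colours interact only because a vertex that receives one colour disappears from the others. After conditioning on one colour, this is a covering problem for independent random sets, which Lemma 4 settles in a few lines.
3. **Only edges of size two matter to first order.** For these edges, triangle-freeness gives exact independence. The larger edges need only a union bound.

The recursion for the parameters also becomes trivial. Each round halves the lists and lowers a degree threshold by $1$.

### Tools

*Hoeffding's inequality* [6]. If $Z$ is a sum of at most $n$ independent random variables with values in $[0,b]$, then $\mathbb P(Z\le\mathbb EZ-t)\le\exp(-2t^2/(nb^2))$ for $t>0$.

*The Local Lemma* (see [13]). Consider finitely many events, each determined by some members of a family of independent random variables. Suppose that for each event, the events sharing a variable with it, itself included, have probabilities summing to at most $1/4$. Then with positive probability none of the events occurs.

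## 2. Set-up

Put $M=40k^2$, and let $q$ be an integer that is sufficiently large in terms of $k$.

A *system* consists of a finite set $U$ and finitely many triangle-free hypergraphs $G_c$, indexed by *colours*, such that $V(G_c)\subseteq U$ and each $v\in U$ lies in at most $q$ of the sets $V(G_c)$. It is *colourable* if $U=\bigcup_cJ_c$ for some sets $J_c\subseteq V(G_c)$ with $J_c$ independent in $G_c$. One system *reduces* to another if colourability of the second implies colourability of the first.

For $0<p\le1$ and a set $S$ of vertices, define the weighted degree
$$d_p(S;G)=\sum_{e\in G,\ e\supseteq S}p^{|e\setminus S|},\qquad d_p(v;G)=d_p(\{v\};G).$$

**Theorem 2.** *Suppose that in a system every vertex lies in exactly $q$ of the sets $V(G_c)$, and that $d_{4M/q}(v;G_c)\le\frac18\log q$ for all $c$ and all $v\in V(G_c)$. Then the system is colourable.*

*Proof of Theorem 1 from Theorem 2.* Let $R\ge1$ be the maximum in Theorem 1, and let $q=\lceil CR\rceil$ with $C$ large. Since $\operatorname{Log}x\le\sqrt x$ for $x\ge1$, we have $\Delta_j\le R^{2(j-1)}\le q^{2k}$. Hence $\Delta_j\le R^{j-1}\operatorname{Log}\Delta_j\le2kR^{j-1}\log q$.

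Given lists of size $q$, let $G_c$ be the subhypergraph of $H$ induced by the vertices whose list contains $c$. For large $C$,
$$d_{4M/q}(v;G_c)\le2k\log q\sum_{j=2}^k(4M/C)^{j-1}\le\tfrac18\log q .$$
Apply Theorem 2 with $U=V(H)$, and give each $v$ any colour $c$ with $v\in J_c$. ∎

The one quantity we track is the *potential*
$$\Phi_{p,K}(v)=p\sum_{c:\ v\in V(G_c)}\left(1-\frac{d_p(v;G_c)}{K}\right)_+ ,$$
where $K>0$ and $x_+=\max(x,0)$. Note that $v$ lies in at least $\Phi_{p,K}(v)/p$ of the sets $V(G_c)$.

Call a system *$(p,K)$-clean* if, for all $c$ and all distinct $u,v\in V(G_c)$,
$$d_p(v;G_c)\le K\qquad\text{and}\qquad d_p(\{u,v\};G_c)\le1 .$$
In a clean system, no edge of size two is properly contained in another edge of the same $G_c$.

**Lemma 3 (cleaning).** *Every system reduces to a $(p,K)$-clean system on the same set $U$ in which no value $\Phi_{p,K}(v)$ is smaller.*

*Proof.* If $d_p(v;G_c)>K$, delete $v$ and its edges from $G_c$. The term of $c$ in $\Phi_{p,K}(v)$ was already zero, and no degree increases.

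If $d_p(\{u,v\};G_c)>1$, then at least two edges of $G_c$ contain $\{u,v\}$. Replace all such edges by their intersection $T$. At each vertex of $T$, the old edges contributed $p\,d_p(\{u,v\};G_c)>p$ to the degree, while $T$ contributes at most $p$. So no degree increases. If $T\cap\{x,y,z\}=\{x,y\}$, then one of the replaced edges also contains $x,y$ and misses $z$. So no triangle is created.

Neither operation creates a new independent set, and each lowers the number of vertices plus edges of $G_c$. Repeat them until the system is clean. ∎

For a function $s:U\to[0,\infty)$, write $s(B)=\sum_{x\in B}s(x)$. We will use the inequality $\exp(-y)\le1-y/2$ for $0\le y\le1$.

**Lemma 4 (covering).** *Let $\eta>0$, and let $B_1,\dots,B_n$ be independent random subsets of $U$ that always satisfy $s(B_i)\le\eta$. Suppose that $\sum_i\mathbb P(x\in B_i)\ge\mu$ for all $x\in U$. Then, for $t>0$,*
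$$\mathbb P\Big(s\big(U\setminus\textstyle\bigcup_iB_i\big)>\exp(-\mu/2)\,s(U)+t\Big)\le\exp(-t/\eta).$$

*Proof.* By scaling, assume $\eta=1$. For a fixed set $T\subseteq U$,
$$\mathbb E\exp\big(s(T\setminus B_n)\big)\le\exp(s(T))\big(1-\tfrac12\mathbb E\,s(T\cap B_n)\big)\le\exp(s'(T)),$$
where $s'(x)=s(x)\big(1-\frac12\mathbb P(x\in B_n)\big)$. Condition on $B_1,\dots,B_{n-1}$ and take $T=U\setminus\bigcup_{i<n}B_i$. Since $0\le s'\le s$, induction on $n$ gives
$$\mathbb E\exp\Big(s\big(U\setminus\textstyle\bigcup_iB_i\big)\Big)\le\exp\Big(\sum_xs(x)\prod_i\big(1-\tfrac12\mathbb P(x\in B_i)\big)\Big).$$
Each product is at most $\exp(-\mu/2)$, so Markov's inequality finishes the proof. ∎

## 3. One round

**Proposition 5.** *Let $1/q\le p\le q^{-3/4}$, $\,5k\le K\le\log q$ and $m\ge M+1$. A system with $\Phi_{p,K}\ge m$ at every vertex reduces to a system with $\Phi_{2p,K-1}\ge m-2q^{-1/8}$ at every vertex.*

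*Proof.* By Lemma 3, assume that the system is $(p,K)$-clean. Put
$$\theta=\frac1{2K}\le\frac1{10k},\qquad\rho=1-5k\theta .$$

**Step 1: the random reduction.** Do the following independently for each colour $c$.

Put each vertex of $G_c$ into a set $A_c$ independently with probability $\theta p$. An edge $e\in G_c$ *blocks* $v\in e$ if $e\setminus\{v\}\subseteq A_c$. This has probability $(\theta p)^{|e|-1}$, so the union bound gives
$$\mathbb P(v\text{ is blocked})\le\theta K=\tfrac12,\qquad\mathbb P(v\text{ is blocked by an edge of size}\ge3)\le\theta^2K=\tfrac\theta2.\tag{1}$$
Toss an independent coin at each $v\in V(G_c)$, with heads probability $1/(2\,\mathbb P(v\text{ is not blocked}))$. Let $W_c$ be the set of unblocked vertices whose coin shows heads. The event $v\in W_c$ has probability exactly $1/2$ and is independent of the event $v\in A_c$.

We use colour $c$ on the set $I_c=A_c\cap W_c$. The remaining system is
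$$U'=U\setminus\bigcup_cI_c,\qquad V(G'_c)=W_c\cap U',$$
$$G'_c=\{e\setminus A_c:\ e\in G_c,\ e\subseteq W_c,\ e\setminus A_c\subseteq U'\}.$$

This is indeed a system. An edge $e\subseteq W_c$ blocks none of its vertices, so $|e\setminus A_c|\ge2$. Each new edge $e\setminus A_c$ equals $e\cap V(G'_c)$, so a triangle in $G'_c$ would give one in $G_c$.

If $J$ is independent in $G'_c$, then $J\cup I_c$ is independent in $G_c$, because an edge $e\subseteq J\cup I_c$ would give an edge $e\setminus A_c\subseteq J$ of $G'_c$. Hence the old system always reduces to the new one.

In Steps 2 and 3, fix $v\in U$ and let $c$ range over the colours with $v\in V(G_c)$.

**Step 2: each colour on its own.** We claim that if $v\in S\subseteq e\in G_c$, then
$$\mathbb P(e\subseteq W_c,\ e\setminus A_c=S)\le(\theta p)^{|e\setminus S|}\left(\frac{1+\theta}2\right)^{|S|}.\tag{2}$$

The left side is zero unless $|S|\ge2$, so assume this. For $u\in S$, let $N(u)=\{x:\{u,x\}\in G_c\}$. No edge of size two is properly contained in $e$. Therefore $N(u)$ misses $e\setminus S$. For the same reason, a common element $x$ of $N(u)$ and $N(u')$, for distinct $u,u'\in S$, would lie outside $e$. Then $e,\{u,x\},\{u',x\}$ would form a triangle. So the sets $e\setminus S$ and $N(u)$, $u\in S$, are pairwise disjoint.

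Let $F_u$ be the event that $N(u)\cap A_c=\emptyset$ and the coin at $u$ shows heads. The event in (2) implies $e\setminus S\subseteq A_c$ and every $F_u$ with $u\in S$. By disjointness, these events are mutually independent. If $F_u$ holds, then $u\in W_c$ or $u$ is blocked by an edge of size at least $3$. So $\mathbb P(F_u)\le(1+\theta)/2$ by (1), which proves (2).

Now consider the edges $e\in G_c$ with $e\subseteq W_c$ and $v\in e\setminus A_c$. Give each the *weight* $(2p)^{|e\setminus A_c|-1}$, and call it *intact* if $e\cap A_c=\emptyset$. Let $X_c$ be the total weight of the intact edges and $Y_c$ the total weight of the others.

Write $d=d_p(v;G_c)$ and $a=(1+\theta)^k\le1+2k\theta$. By (2), a pair $(e,S)$ contributes at most $\frac a2p^{|e|-1}\theta^{|e\setminus S|}$ to the expected weight. Summing over $S=e$ and over $S\ne e$ gives
$$\mathbb EX_c\le\tfrac a2\,d,\qquad\mathbb EY_c\le\tfrac a2(a-1)\,d .$$
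Hence
$$\mathbb E(\rho X_c+Y_c)\le(1+2k\theta)(1-3k\theta)\frac d2\le(1-2\theta)\frac d2=\frac{K-1}{K}\cdot\frac d2 .$$

Define
$$Z_c=2p\left(\mathbf 1[v\in W_c]-\frac{\rho X_c+Y_c}{K-1}\right)_+ .$$
Since $x_+\ge x$, we get $\mathbb EZ_c\ge p(1-d/K)$. The system is clean, so $\sum_c\mathbb EZ_c\ge\Phi_{p,K}(v)\ge m$. Each $Z_c$ lies in $[0,2p]$ and depends only on the random choices for colour $c$. Since $qp^2\le q^{-1/2}$, Hoeffding's inequality shows that
$$\sum_cZ_c\ge m-q^{-1/8}\tag{3}$$
fails with probability at most $\exp(-q^{1/4}/2)$.

**Step 3: the other colours supply the factor $\rho$.** Fix $c$ and condition on all random choices for colour $c$. Assign each intact edge to one of its vertices other than $v$, by a fixed rule. Let $s_c(x)$ be the total weight assigned to $x\in U$. Since the system is clean,
$$s_c(x)\le2^{k-1}p,\qquad s_c(U)=X_c\le2^{k-1}K .$$
An intact edge yields an edge of $G'_c$ only if its assigned vertex lies in $U'$. Thus
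$$d_{2p}(v;G'_c)\le s_c(U')+Y_c\qquad\text{whenever }v\in V(G'_c).\tag{4}$$

Let $\eta=2^{k+2}p$. For each colour $b\ne c$, put $B_b=I_b$ if $s_c(A_b)\le\eta$, and $B_b=\emptyset$ otherwise. These random sets are independent, satisfy $s_c(B_b)\le\eta$, and are disjoint from $U'$. For $x\in V(G_b)$,
$$\mathbb E\big[s_c(A_b)\mid x\in A_b\big]\le s_c(x)+\theta p\,s_c(U)\le\eta/4 .$$
So, given $x\in A_b$, the event $s_c(A_b)>\eta$ has probability at most $1/4$, while $x\in W_b$ has probability $1/2$. Hence $\mathbb P(x\in B_b)\ge\theta p/4$.

Every $x\in U$ lies in $V(G_b)$ for at least $m/p-1\ge M/p$ colours $b\ne c$. So Lemma 4 applies with $\mu=M\theta/4\ge20k\theta$, and $\exp(-\mu/2)\le\exp(-10k\theta)\le\rho$. It shows that
$$s_c(U')\le\rho X_c+q^{-1/2}\tag{5}$$
fails with probability at most $\exp(-q^{-1/2}/\eta)\le\exp(-q^{1/4}/2^{k+2})$. This holds for every outcome of colour $c$, so it also holds unconditionally.

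**Step 4: all vertices at once.** Let $\Phi'$ denote $\Phi_{2p,K-1}$ in the new system. Suppose that $v\in U'$, that (3) holds, and that (5) holds for every $c$.

If $v\notin W_c$, then $Z_c=0$. If $v\in W_c$, then by (4) and (5), colour $c$ contributes at least $Z_c-pq^{-1/2}$ to $\Phi'(v)$. Therefore
$$\Phi'(v)\ge m-q^{-1/8}-pq^{1/2}\ge m-2q^{-1/8}.$$
So the bad event $E_v$, that $v\in U'$ and $\Phi'(v)<m-2q^{-1/8}$, has probability at most $(q+1)\exp(-q^{1/4}/2^{k+2})$.

Call two vertices adjacent if they share an edge of some $G_c$. Each vertex lies in at most $Kp^{1-k}\le q^{k-1}\log q$ edges of each of its at most $q$ colours. So closed neighbourhoods have size at most $q^{k+1}$.

Whether a vertex lies in $A_c$, $W_c$ or $U'$ is determined by the random choices in its closed neighbourhood. Thus $E_v$ is determined by the choices within distance $2$ of $v$, and it shares a choice with at most $q^{4(k+1)}$ bad events. For large $q$, the Local Lemma gives an outcome in which no $E_v$ occurs. ∎

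## 4. Proof of Theorem 2

Let $p_0=4M/q$ and $K_0=\lceil\frac14\log q\rceil$. By hypothesis, $\Phi_{p_0,K_0}\ge p_0q/2=2M$ at every vertex.

Apply Proposition 5 exactly $K_0-5k$ times, each time doubling $p$ and lowering $K$ by $1$. Its hypotheses hold throughout, because
$$1/q\le p\le2^{K_0}p_0\le8Mq^{(\log2)/4-1}\le q^{-3/4},$$
and the total loss of potential is at most $2K_0q^{-1/8}\le1$. Then apply Lemma 3. We have reduced to a $(p,5k)$-clean system in which each vertex $v$ lies in $n_v\ge M/p$ of the sets $V(G_c)$.

Let each vertex choose one of these $n_v$ colours uniformly and independently. For each $c$ and each $e\in G_c$, consider the bad event that all vertices of $e$ choose $c$. The probabilities of the bad events involving a given vertex $v$ sum to at most
$$\frac1{n_v}\sum_{c:\ v\in V(G_c)}\ \sum_{e\in G_c,\ e\ni v}\left(\frac pM\right)^{|e|-1}\le\frac{5k}M=\frac1{8k}.$$
Each bad event involves at most $k$ vertices, so by the Local Lemma all of them can be avoided. Hence the final system is colourable, and so is the original one. This proves Theorem 2, and with it Theorem 1. ∎

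## 5. A by-product: linear hypergraphs

This section is not needed for Theorem 1. A hypergraph is *linear* if any two edges share at most one vertex. Theorem 2 requires only that each $G_c$ separately be triangle-free, so the usual trick of removing triangles by random sampling can be applied to one colour at a time. This gives the list version of the theorem of Frieze and Mubayi [5]. It is noted in [3] that even $\chi_\ell=o(\Delta^{1/(k-1)})$ was not known for linear hypergraphs.

**Corollary 6.** *For $k\ge3$, every linear $k$-uniform hypergraph $H$ of maximum degree $\Delta\ge2$ has $\chi_\ell(H)=O_k\big((\Delta/\log\Delta)^{1/(k-1)}\big)$.*

*Proof.* Greedy colouring handles bounded $\Delta$, so let $\Delta$ be large. Put $r=k-1$ and $\sigma=\Delta^{-5/(6r)}$. Take lists of size $Q=\lceil C(\Delta/\log\Delta)^{1/r}\rceil$, with $C=C(k)$ large. Each vertex keeps each of its colours independently with probability $\sigma$. Let $H_c$ be the subhypergraph induced by the vertices that keep $c$. Call $c$ *good* for $v$ if $v$ keeps $c$, has degree at most $4\sigma^r\Delta$ in $H_c$, and is not a corner of a triangle of $H_c$.

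By linearity, $v$ is a corner of at most $(k\Delta)^2$ triangles of $H$, and each spans exactly $3r$ vertices. Given that $v$ keeps $c$, the probability that one of them survives in $H_c$ is at most $k^2\Delta^2\sigma^{3r-1}\le k^2\Delta^{-1/12}\le1/4$. By Markov's inequality, the degree condition fails with conditional probability at most $1/4$. So each colour in the list of $v$ is good with probability at least $\sigma/2$, independently of the other colours.

Let $q=\lceil\sigma Q/4\rceil\ge\Delta^{1/(7r)}$. By the Chernoff bound, $v$ has fewer than $q$ good colours with probability at most $\exp(-\sigma Q/16)$. This event depends only on choices within distance $2$ of $v$, so it shares a choice with at most $(k\Delta)^4$ such events. By the Local Lemma, we can select $q$ good colours at every vertex.

Let $G_c$ be induced by the vertices at which $c$ was selected. It is triangle-free, and
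$$d_{4M/q}(v;G_c)\le4\sigma^r\Delta\,(4M/q)^r\le4(16M/C)^r\log\Delta\le\tfrac18\log q$$
for large $C$. Theorem 2 now gives the colouring. ∎
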